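# Optimal rates and limit laws for discretely observed local times of reversible Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reversible Markov process with continuous Green function $G_\lambda$ is observed at the times $i/n$. Under a mild growth condition, we show that the smallest mean squared error for estimating its local time at a point $o$ has exact order $\frac{d}{d\lambda}\big(\lambda G_\lambda(o,o)\big)\big|_{\lambda=n}$, and that the optimal estimator is asymptotically mixed normal. Without the growth condition, we prove a stable central limit theorem for kernel estimators with arbitrary bandwidth. At a sticky point we prove local asymptotic mixed normality for the stickiness and construct an efficient estimator. For sticky Itô diffusions this solves the open problem of convergence rates: the optimal rates are $n^{3/4}$ for the time spent at the point and $n^{1/4}$ for the stickiness.

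## 1. Introduction

How accurately do discrete observations determine the local time at a point? If the point is sticky, how accurately do they determine the stickiness?

**Known results.**

- For kernel estimators, Borodin [B] and Jacod [J] obtained the rate $n^{1/4}$ and a mixed normal limit for Brownian motion and smooth diffusions. Mazzonetto [M] extended this to skew and oscillating Brownian motion at bandwidth $n^{-1/2}$.
- The $L^2$-optimal estimator was analysed for Brownian motion by Ivanovs and Podolskij [IP], and for stable processes by Altmeyer and Le Guével [AL] and by Amorino, Jaramillo and Podolskij [AJP]. These proofs use self-similarity. The authors of [AJP] conjecture an extension to locally stable processes, and leave the limit theory of kernel estimators for future work.
- For stationary Markov processes, Altmeyer and Chorowski [AC] proved upper bounds for Riemann sums by spectral calculus.
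- At a sticky point only consistency was known. Anagnostakis [A] proved it for kernel estimators with large bandwidths. Anagnostakis and Mazzonetto proved it for all bandwidths [AM1] and for an estimator based on crossings [AM2]. They state the rates and the optimal limit laws as open problems.

**New results.** We work with a general reversible process and assume neither self-similarity nor smooth coefficients.

- Theorem 1 identifies the optimal rate and the limit law of the optimal estimator.
- Theorem 2 gives the limit law of kernel estimators.
- Theorem 3 gives the efficiency theory for the stickiness.
- Corollary 4 answers the questions on sticky diffusions, with explicit constants.

The lower bound in Theorem 1 holds for all estimators. It comes from an identity that expresses the conditional variance of local time through the log-convexity of $t\mapsto p_t(o,o)$.

## 2. Setting and results

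**Standing assumption.** $X$ is a conservative Hunt process on a locally compact separable metric space $E$. It is associated with a regular symmetric Dirichlet form $(\mathcal E,\mathcal D)$ on $L^2(m)$, with semigroup $P_t=e^{-tH}$. It has symmetric transition densities $p_t(x,y)$ with respect to $m$, satisfying the Chapman–Kolmogorov equation. For each $\lambda>0$, the Green function
$$G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt$$
is finite and continuous.

This includes every regular one-dimensional diffusion without killing whose boundaries are inaccessible or reflecting, whatever its scale function and speed measure.

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(m)$. Put $\mathcal E_\lambda=\mathcal E+\lambda\langle\cdot,\cdot\rangle$ and $\mathbb P_m=\int\mathbb P_x\,m(dx)$. We use the following standard facts [FOT, MR].

- $G_\lambda$ is the reproducing kernel of $(\mathcal D,\mathcal E_\lambda)$. Elements of $\mathcal D$ have continuous versions, and there are no nonempty exceptional sets.
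- $G_\lambda(x,y)=G_\lambda(y,y)\,\mathbb E_xe^{-\lambda T_y}$, where $T_y$ is the hitting time of $y$.
- Each point $o$ has a continuous local time $L$, normalised by $\mathbb E_xL_t=\int_0^tp_r(x,o)\,dr$. The time spent at $o$ is $\rho L_t$, where $\rho=m(\{o\})$ is the *stickiness*.

Fix $o$. Let $T=T_o$, and let $h_x$ be the law of $T$ on $[0,\infty)$ under $\mathbb P_x$. By the spectral theorem,
$$p(t):=p_t(o,o)=\int_{[0,\infty)} e^{-st}\,\nu(ds)$$
for some measure $\nu$. Define
$$g(\lambda)=G_\lambda(o,o),\qquad \Phi=1/g,\qquad \Psi(\lambda)=\Phi(\lambda)-\lambda\Phi'(\lambda),$$
$$V(\lambda)=(\lambda g(\lambda))'=\frac{\Psi(\lambda)}{\Phi(\lambda)^2}=\int\frac{s}{(\lambda+s)^2}\,\nu(ds).$$
The function $\Phi$ is the Laplace exponent of the inverse local time, a subordinator with drift $\rho$. Hence $\Phi'\ge0$, $\Phi''\le0$, $|\Phi''|$ is nonincreasing, and $\Psi'=\lambda|\Phi''|$.

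Throughout, $\Delta=1/n$ and $t_n=\lfloor nt\rfloor/n$. The notation $Y^n\Rightarrow W_L$ means that, under every $\mathbb P_x$, the processes $Y^n$ converge stably in law in the Skorokhod space to $(W_{L_t})_{t\ge0}$. Here $W$ is a Brownian motion independent of $X$.

### The optimal estimator

The conditional expectation of $L_{t_n}$ given the observations is
$$\widehat L^n_t=\sum_{0\le i<nt_n}F(\Delta,X_{i\Delta},X_{(i+1)\Delta}),\qquad F(t,x,y)=\frac{\int_0^tp_r(x,o)p_{t-r}(o,y)\,dr}{p_t(x,y)}.$$
It minimises the mean squared error among all estimators. Put
$$D(t)=\mathbb E_m\big(L_t-F(t,X_0,X_t)\big)^2.$$
The growth condition is

**(H)** There are $Q>1$ and $\lambda_0>0$ such that $\Psi(Q\lambda)\ge2\Psi(\lambda)>0$ for all $\lambda\ge\lambda_0$.

**Theorem 1.**

(a) *For all $t,\lambda>0$,*
$$D(t)\le4t\,V(1/t),\qquad \lambda^2\int_0^\infty e^{-\lambda t}D(t)\,dt\ \ge\ \frac{\lambda^3\,\Phi'(\lambda)\,|\Phi''(\lambda)|}{\Phi(\lambda)^3}.$$

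(b) *Under (H) there is $c>0$, depending only on $Q$, such that*
$$c\,V(n)\le nD(1/n)\le4V(n)\qquad\text{for all }n\ge\lambda_0.$$

(c) *Under (H), for every $x$ and $t$,*
$$\frac{\mathbb E_x(\widehat L^n_t-L_{t_n})^2}{nD(1/n)}\to\mathbb E_xL_t,\qquad\text{and}\qquad \frac{\widehat L^n_t-L_{t_n}}{\sqrt{nD(1/n)}}\Rightarrow W_L.$$

**Examples.** Suppose that $\Phi_0(\lambda):=\Phi(\lambda)-\rho\lambda\asymp\lambda^\alpha$ at infinity, with $0<\alpha<1$. Concavity gives
$$\Phi_0(\varepsilon\lambda)-\varepsilon\Phi_0(\lambda)\le\Psi(\lambda)\le\Phi_0(\lambda).$$
Taking $\varepsilon$ small shows that $\Psi\asymp\lambda^\alpha$, so (H) holds. The optimal root mean squared error therefore has order
$$n^{-\alpha/2}\ \text{ if }\rho=0,\qquad n^{-1+\alpha/2}\ \text{ if }\rho>0.$$

| Process, sticky at $o$ or not | $\alpha$ |
|---|---|
| Diffusion with measurable scale and speed densities, bounded above and below near $o$ | $1/2$ |
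| Reflecting Bessel process of dimension $d\in(0,2)$, at $0$ | $1-d/2$ |
| Symmetric Lévy process with exponent $\asymp\lvert\xi\rvert^\beta$ at infinity, $1<\beta\le2$ | $1-1/\beta$ |
| Brownian motion on the Sierpiński gasket, by [BP] | $\log(5/3)/\log5$ |

The third row gives the rate and the mixed normal limit conjectured in [AJP], for local times of symmetric processes.

### Kernel estimators

Let $J_n\ni o$ be compact sets shrinking to $\{o\}$. Let $f_n$ be bounded Borel functions that vanish off $J_n$ and satisfy $m(f_n)=1$. Put $\mu_n=f_nm-\delta_o$ and
$$\gamma(z)=\coth(z/2)-2/z,\qquad \mathsf e_n=2\iint G_1\,d\mu_n\,d\mu_n,\qquad \tau_n^2=\mathsf e_n+\Delta\langle f_n,\gamma(\Delta H)f_n\rangle .$$
Note that $0\le\gamma\le1$ and $\gamma(z)\asymp z\wedge1$.

**Theorem 2.** *If $\Delta\|f_n\|_\infty=o(\tau_n)$, then*
$$\frac1{\tau_n}\Big(\Delta\sum_{0\le i<nt_n}f_n(X_{i\Delta})-L_{t_n}\Big)\Rightarrow W_L.$$

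The hypothesis says that a single observation contributes much less than the standard error. For a symmetric $\beta$-stable process it holds for $f_n(x)=n^{1/\beta}k(n^{1/\beta}x)$, with $k$ bounded and compactly supported, because the Fourier formula for $G_1$ gives $\mathsf e_n\gtrsim n^{1/\beta-1}$. These are the kernel statistics of [AJP].

### The stickiness

Suppose that $\rho>0$. For $\rho'>0$, let $\mathbb P^{\rho'}_x$ be the law of the process obtained by multiplying the time spent at $o$ by $\rho'/\rho$. This process is symmetric for $m+(\rho'-\rho)\delta_o$. Let $\mathbb P^{\rho'}_{x,n}$ be the law of its observations $X_0,X_\Delta,\dots,X_1$. Define
$$\kappa(t)=\int_{E\setminus\{o\}}\mathbb P_x(T\le t)\,m(dx),\qquad I_n=n\kappa(1/n),\qquad q_n(\rho)=\mathbb P^\rho_o(X_\Delta\ne o),$$
$$Z_n=\#\{i<n:X_{i\Delta}=o\},\qquad Y_n=\#\{i<n:X_{i\Delta}=o,\ X_{(i+1)\Delta}\ne o\}.$$
The function $\kappa$ does not depend on $\rho$. Since $X$ is conservative,
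$$\int\mathbb E_xe^{-\lambda T}\,m(dx)=\frac{\Phi(\lambda)}\lambda,\qquad\text{and so}\qquad \lambda\int_0^\infty e^{-\lambda t}\,d\kappa(t)=\Phi(\lambda)-\rho\lambda. \tag{1}$$
Thus $I_n\to\infty$ exactly when excursions from $o$ occur at infinite rate. This holds at every sticky point of a regular one-dimensional diffusion.

**Theorem 3.** *Suppose that $I_n\to\infty$, and let $S_n=(q_n(\rho)Z_n-Y_n)/\sqrt{I_n}$. Under $\mathbb P^\rho_x$, we have $S_n\to W_{L_1}$ stably and $Z_n/n\to\rho L_1$ in probability. Moreover, for $\rho_n=\rho\exp(h/\sqrt{I_n})$ with $h\in\mathbb R$,*
$$\log\frac{d\mathbb P^{\rho_n}_{x,n}}{d\mathbb P^{\rho}_{x,n}}=hS_n-\frac{h^2}2L_1+o_{\mathbb P}(1).$$
*On $\{L_1>0\}$, with probability tending to one, the equation $q_n(\widehat\rho_n)=Y_n/Z_n$ has a unique solution $\widehat\rho_n\ge4\kappa(\Delta)$, and*
$$\sqrt{I_n}\,\log(\widehat\rho_n/\rho)=S_n/L_1+o_{\mathbb P}(1).$$

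This is local asymptotic mixed normality, with information $I_nL_1$ for $\log\rho$. If $x=o$, then $L_1>0$ almost surely, and $\widehat\rho_n$ is efficient in the sense of Jeganathan's convolution theorem [Je]. Asymptotically, the two counts $Y_n$ and $Z_n$ carry all the information about $\rho$.

### Sticky Itô diffusions

Consider a non-exploding solution of
$$dX_t=1_{\{X_t\ne0\}}\big(b(X_t)\,dt+\sigma(X_t)\,dB_t\big),\qquad 1_{\{X_t=0\}}\,dt=\rho\,dL_t.$$
Here $\rho>0$, $b$ is locally bounded, $\sigma>0$ is $C^1$, and $L$ is the semimartingale local time at $0$. This is the convention of [AM1, AM2]; the parameter in [A] is $2\rho$. Write $\sigma_0=\sigma(0)$.

**Corollary 4.**

(a) *For the time spent at $0$,*
$$n^{3/4}\Big(\Delta\sum_{0\le i<nt_n}1_{\{X_{i\Delta}=0\}}-\rho L_{t_n}\Big)\Rightarrow\Big(\frac{\sqrt2\,\zeta(3/2)}{\pi^{3/2}\sigma_0}\Big)^{1/2}W_L.$$
*No estimator has mean squared error $o(n^{-3/2})$.*

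(b) *Let $k$ be bounded, Borel and compactly supported, with $\int k=1$ and $k(0)=0$. Let $a_n\to\infty$ with $a_n=o(n)$. Then*
$$\frac1{\tau_n}\Big(\frac{\sigma_0^2a_n}n\sum_{0\le i<nt_n}k(a_nX_{i\Delta})-L_{t_n}\Big)\Rightarrow W_L,\qquad\text{where }\ \tau_n^2\asymp\frac1{a_n}+\frac{a_n}n.$$
*More precisely, let $\bar k(x)=\int_x^\infty k-1_{\{x<0\}}$, and let $H_0=-\frac12\sigma_0^2\,d^2/dx^2$ with a Dirichlet condition at $0$. Then*
$$\tau_n^2\sim\begin{cases}4a_n^{-1}\int\bar k^2&\text{if }a_n/\sqrt n\to0,\\[2pt] n^{-1/2}\big(4\int\bar k^2+\sigma_0^2\int k\,\gamma(H_0)k\big)&\text{if }a_n=\sqrt n,\\[2pt] \sigma_0^2\,a_nn^{-1}\int k^2&\text{if }a_n/\sqrt n\to\infty.\end{cases}$$

(c) *The estimator $\widetilde\rho_n=\sqrt{8/(\pi n)}\;Z_n/(\sigma_0Y_n)$ is efficient. Stably on $\{L_1>0\}$,*
$$n^{1/4}(\widetilde\rho_n-\rho)\to\mathcal N\Big(0,\ \sqrt{\frac\pi8}\,\frac{\sigma_0\rho^2}{L_1}\Big).$$
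*For sticky Brownian motion, the crossing estimator of [AM2] has the same limit, so it is also efficient.*

## 3. The optimal rate: proof of Theorem 1(a) and (b)

**Upper bound.** Let $\ell(x)=\mathbb E_xL_t$. Since $\langle\ell,P_r\ell\rangle=\int_0^t\int_0^tp(a+b+r)\,da\,db$, the spectral measure of $\ell$ is $s^{-2}(1-e^{-ts})^2\nu(ds)$. Put $\varphi=(1+P_t)^{-1}\ell$. We have
$$\mathbb E_mL_t^2=2\int_0^t(t-r)p(r)\,dr,\qquad \mathbb E_m[L_t\varphi(X_0)]=\mathbb E_m[L_t\varphi(X_t)]=\langle\ell,\varphi\rangle.$$
Therefore, with $z=ts$,
$$D(t)\le\mathbb E_m\big(L_t-\varphi(X_0)-\varphi(X_t)\big)^2=\mathbb E_mL_t^2-2\langle\ell,\varphi\rangle=t^2\int\Big(\frac2z-\frac{4\tanh(z/2)}{z^2}\Big)\nu(ds).$$
The integrand is at most $\min(z/6,\,2/z)\le4z/(1+z)^2$. This gives $D(t)\le4tV(1/t)$.

**Lower bound, step 1: reduction to $p$.** Hats denote Laplace transforms at $\lambda$, and $*$ is convolution in time. Kac's moment formula gives, for $j=0,1,2$ and $\varphi\ge0$,
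$$\int_0^\infty e^{-\lambda t}\,\mathbb E_x[L_t^j\varphi(X_t);T\le t]\,dt=j!\,\hat h_x\,g(\lambda)^{j+1}\int\hat h_y\,\varphi(y)\,m(dy).$$
Hence the measure $\mathbb E_x[L_t^j;T\le t,X_t\in dy]\,dt$ has density $j!\,(h_x*h_y*p^{*(j+1)})(t)$ with respect to $m(dy)\,dt$. For every real number $F$,
$$2p^{*3}-2Fp^{*2}+F^2p\ \ge\ \Theta:=2p^{*3}-(p^{*2})^2/p.$$
Apply this inside the convolution, with the value $F=F(t,x,y)$ held fixed. It shows that $\mathbb E_x[(L_t-F)^2;T\le t,X_t\in dy]\,dt$ has density at least $(h_x*h_y*\Theta)(t)$. Integrating and using (1),
$$\lambda^2\widehat D(\lambda)\ge\Phi(\lambda)^2\,\widehat\Theta(\lambda). \tag{2}$$

**Step 2: a positive representation of $\Theta$.** Write $(p^{*2})^2$ as a double integral and order the two variables. This gives
$$p^{*2}(t)^2=2\int_{a+b+c=t}p(a)\,p(b+c)\,p(a+b)\,p(c)\,da\,db,$$
where $a,b,c>0$. Consequently
$$p(t)\Theta(t)=2\int_{a+b+c=t}p(a)\,p(c)\,B(a,b,c)\,da\,db,$$
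where
$$\begin{aligned}B(a,b,c)&=p(b)\,p(a+b+c)-p(a+b)\,p(b+c)\\&=\tfrac12\iint e^{-b(s+s')}(e^{-as}-e^{-as'})(e^{-cs}-e^{-cs'})\,\nu(ds)\,\nu(ds').\end{aligned}$$
The last integrand is nonnegative. Since $p(c)\ge p(t)$, we obtain $\Theta(t)\ge2\int_{a+b+c=t} p(a)B(a,b,c)\,da\,db$. Taking Laplace transforms and writing $x_s=1/(\lambda+s)$,
$$\widehat\Theta(\lambda)\ge\iint\frac{\big(g(\lambda+s)-g(\lambda+s')\big)(x_s-x_{s'})}{\lambda+s+s'}\,\nu(ds)\,\nu(ds'). \tag{3}$$

**Step 3: evaluation.** Let $g_j=\int x_s^j\,\nu(ds)$. We use the elementary inequality $1/(\lambda+r+s)\ge\lambda x_rx_s$. For $s<s'$ it gives
$$g(\lambda+s)-g(\lambda+s')=\int\frac{(s'-s)\,\nu(dr)}{(\lambda+r+s)(\lambda+r+s')}\ge\lambda^2g_2\,(s'-s)x_sx_{s'}=\lambda^2g_2\,(x_s-x_{s'}).$$
Applying the same inequality to the denominator in (3),
$$\widehat\Theta(\lambda)\ge\lambda^3g_2\iint x_sx_{s'}(x_s-x_{s'})^2\,\nu(ds)\,\nu(ds')=2\lambda^3g_2\,(g_1g_3-g_2^2).$$
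Differentiating $\Phi=1/g_1$ gives $g_2=\Phi'/\Phi^2$ and $2(g_1g_3-g_2^2)=|\Phi''|/\Phi^3$. Together with (2), this proves (a).

**Proof of (b).** For $\lambda\ge\lambda_0$, condition (H) gives
$$\Psi(\lambda)\le\int_\lambda^{Q\lambda}s|\Phi''(s)|\,ds\le\min\big\{\tfrac12Q^2\lambda^2|\Phi''(\lambda)|,\ Q\lambda\Phi'(\lambda)\big\}.$$
In particular $\Phi=\Psi+\lambda\Phi'\le2Q\lambda\Phi'$. So (a) yields $\lambda^2\widehat D(\lambda)\ge Q^{-3}V(\lambda)$.

The function $D$ is nondecreasing. Indeed, conditioning $L_{t+r}$ also on the whole path after time $t$ can only lower its mean conditional variance, and by the Markov property the result is $D(t)$.

Next, $V(\lambda/a)\le a^2V(\lambda)$ for $a\ge1$. Hence $D(t)\le4t(\lambda t)^2V(\lambda)$ whenever $\lambda t\ge1$. Take $\lambda=Rn$ with $R\ge1$, and split the Laplace integral at $\Delta$:
$$Q^{-3}V(\lambda)\le\lambda D(\Delta)+4V(\lambda)\int_R^\infty y^3e^{-y}\,dy.$$
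Choose $R=R(Q)$ so that the last term is at most half the left side. Then
$$nD(\Delta)\ge\frac{V(Rn)}{2Q^3R}\ge\frac{V(n)}{2Q^3R^3}.\qquad\square$$

## 4. A central limit theorem at a point

### Preliminary estimates

For compact $K$, put $\omega_K(t)=e\,\sup_{x\in K}G_{1/t}(x,x)$. By Dini's theorem, $\omega_K(t)\to0$ as $t\to0$. Since $G_\lambda(x,y)\le G_\lambda(x,x)\wedge G_\lambda(y,y)$,
$$\int_0^tp_r(x,y)\,dr\le\omega_K(t)\qquad\text{if }x\in K\text{ or }y\in K. \tag{4}$$
Also $2p_r(x,y)\le p_r(x,x)+p_r(y,y)$, and the right side is nonincreasing in $r$. So for $x\in K$ and $\varphi\ge0$,
$$\mathbb E_x\sum_{1\le i\le nt}(\varphi1_K)(X_{i\Delta})\le n\,m(\varphi)\,\omega_K(t). \tag{5}$$
Paths are relatively compact on bounded time intervals. Hence, for $\varphi_n\ge0$,
$$n\,m(\varphi_n)\to0\quad\Longrightarrow\quad\sum_{1\le i\le nt}\varphi_n(X_{i\Delta})\to0\ \text{ in }\mathbb P_x\text{-probability}. \tag{6}$$

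If $K$ is compact and $U\supset K$ is open, then
$$\mathbb P_m\big(X_0\notin U,\ X\text{ meets }K\text{ during }[0,t]\big)\le C_{K,U}\,t. \tag{7}$$
To see this, take $\varphi\in\mathcal D$ equal to $1$ on $K$ and to $0$ off $U$. The Lyons–Zheng decomposition [FOT, §5.7] and Doob's inequality give $\mathbb E_m\sup_{r\le t}(\varphi(X_r)-\varphi(X_0))^2\le Ct\,\mathcal E(\varphi)$.

For $u\in\mathcal D$, let $M^u$ be the martingale part of $u(X)$. Let $\Gamma_u$ be the Revuz measure of $\langle M^u\rangle$, so that $\mathbb E_x\langle M^u\rangle_t=\int\!\int_0^tp_r(x,y)\,dr\,\Gamma_u(dy)$. By [FOT, §5.2],
$$\Gamma_u(E)=2\mathcal E(u),\qquad \Gamma_u(\varphi)=2\mathcal E(u\varphi,u)-\mathcal E(u^2,\varphi)\quad\text{for bounded }u,\varphi\in\mathcal D. \tag{8}$$

If $\xi$ is a functional of the path on $[0,\Delta]$, then $\xi^{(i)}$ denotes the same functional of the path on $[i\Delta,(i+1)\Delta]$. The next lemma is a martingale approximation in the spirit of [KV] and [AC].

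**Lemma 5.** *For $f\in L^2(m)$, put $w=\frac\Delta2\gamma(\Delta H)f$ and*
$$\chi=\frac\Delta2\big(f(X_0)+f(X_\Delta)\big)-\int_0^\Delta f(X_r)\,dr,\qquad \eta=\chi+w(X_\Delta)-w(X_0).$$
*Then $\mathbb E_x\eta=0$ for $m$-a.e. $x$. Moreover $\mathbb E_m\eta^2=\Delta^2\langle f,\gamma(\Delta H)f\rangle$, and $\mathbb E_m[\eta M^u_\Delta]=0$ for all $u\in\mathcal D$.*

*Proof.* By (8) and density we may take $u$ in the domain of $H$. Then $M^u_\Delta=u(X_\Delta)-u(X_0)+\int_0^\Delta Hu(X_r)\,dr$, and all three claims involve only two-time correlations. By the spectral theorem, it suffices to check them for $\Delta=1$ and a scalar process with covariance $e^{-z|t|}$. Take the stationary solution of $dY=-zY\,dt+dM$, with $M=\sqrt{2z}\,B$. Solving this equation gives
$$\frac{1-\gamma(z)}2Y_0+\frac{1+\gamma(z)}2Y_1-\int_0^1Y_t\,dt=\int_0^1\Big(\frac{e^{-z(1-t)}}{1-e^{-z}}-\frac1z\Big)dM_t.$$
The right side is orthogonal to $Y_0$ and has variance $\gamma(z)$. It is orthogonal to $M_1$ because the integrand has integral zero. $\square$

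Summing over steps, we obtain
$$\Delta\sum_{0\le i<j}f(X_{i\Delta})-\int_0^{j\Delta}f(X_r)\,dr=\sum_{0\le i<j}\eta^{(i)}-\Big[\big(\tfrac\Delta2f+w\big)(X_r)\Big]_{r=0}^{r=j\Delta}. \tag{9}$$
In particular, the left side has squared $L^2(\mathbb P_m)$-norm at most $C(1+j\Delta)\,\Delta\|f\|^2$.

**Proposition 6.** *Let $\xi_n$ be functionals of the path on $[0,\Delta]$ with $\mathbb E_x\xi_n=0$ for $m$-a.e. $x$, and let $v_n(x)=\mathbb E_x\xi_n^2$. Suppose that, for every $\varepsilon>0$ and every neighbourhood $U$ of $o$,*
$$n\,\mathbb E_m\xi_n^2\to1,\qquad n\,\mathbb E_m\big[\xi_n^2;\ X_0\notin U\text{ or }|\xi_n|>\varepsilon\big]\to0. \tag{10}$$
*Then $\sum_{1\le i<nt_n}v_n(X_{i\Delta})\to L_t$ in $\mathbb P_x$-probability for every $x$, and $\sum_{1\le i<nt_n}\xi_n^{(i)}\Rightarrow W_L$.*

*Proof.* **Truncation.** Choose $\varepsilon_n\to0$ and balls $U_n$ shrinking to $o$, so slowly that (10) still holds along them. Multiply $\xi_n$ by $1_{\{X_0\in U_n,\,|\xi_n|\le\varepsilon_n\}}$ and recentre conditionally on $X_0$. The change has $\mathbb P_m$-second moment $o(\Delta)$. By (6), Lenglart's inequality and Cauchy–Schwarz, it affects neither conclusion. So we may assume that $|\xi_n|\le2\varepsilon_n$, and that $\xi_n=0$ unless $X_0\in U_n$.

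**Conditional variances.** Put $f=nv_n$ and $\mu=fm-\delta_o$. Then $f\ge0$ vanishes off $U_n$, $m(f)\to1$, and $\Delta\|f\|^2\le4\varepsilon_n^2m(f)\to0$. Each $p_r$ is a positive definite kernel and $G_1$ is continuous, so
$$\mathbb E_m\Big(\int_0^tf(X_r)\,dr-L_t\Big)^2=2\int_0^t(t-r)\iint p_r\,d\mu\,d\mu\,dr\le2te^t\iint G_1\,d\mu\,d\mu\to0.$$
Fix $a\in(0,t)$. By (9) and stationarity,
$$\sum_{na\le i<nt_n}v_n(X_{i\Delta})\to L_t-L_a\qquad\text{in }L^2(\mathbb P_m).$$
On $\sigma(X_r:r\ge a)$, the measure $\mathbb P_x$ has density $p_a(x,X_a)$ with respect to $\mathbb P_m$. So this convergence also holds in $\mathbb P_x$-probability. By (5), the terms with $1\le i<na$ are negligible as $a\to0$, uniformly in $n$. This proves the first claim.

**Stable convergence.** We use Jacod's theorem [JS, Theorem IX.7.28] with reference martingale $0$. For uniformly small martingale differences whose conditional variances sum to $L$ in the limit, it gives the second claim provided that
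$$\sum_{1\le i<nt_n}\mathbb E_x\big[\xi_n^{(i)}(N_{(i+1)\Delta}-N_{i\Delta})\,\big|\,\mathcal F_{i\Delta}\big]\to0\quad\text{in probability} \tag{11}$$
for every bounded martingale $N$ of the completed natural filtration.

By Cauchy–Schwarz and the first claim, the square-integrable martingales satisfying (11) form a closed subspace. It contains those of integrable variation, because $|\xi_n|\le2\varepsilon_n$. It therefore contains all purely discontinuous ones.

Now let $N$ be continuous. By Cauchy–Schwarz, it suffices to show that
$$\mathbb E_x\sum_{1\le i<nt_n}1_{U_n}(X_{i\Delta})\big(\langle N\rangle_{(i+1)\Delta}-\langle N\rangle_{i\Delta}\big)\to0.$$
By the reverse Fatou lemma, the upper limit is at most $\mathbb E_x\langle N'\rangle_t$, where $N'=\int1_{\{X_{r-}=o\}}\,dN_r$.

Let $u=G_\lambda\varphi$ with $\varphi$ bounded. Then $u(X)$ is a semimartingale. By the occupation formula, its continuous quadratic variation does not charge $\{r:u(X_r)=u(o)\}$. Hence $N'$ is orthogonal to the martingale part of $u(X)$. These martingale parts generate all square-integrable martingales null at $0$ [KW, §4]. So $N'=0$, which proves (11). $\square$

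### Proof of Theorem 1(c)

Take $\xi_n=(F(\Delta,X_0,X_\Delta)-L_\Delta)/\sqrt{nD(\Delta)}$, so that $n\mathbb E_m\xi_n^2=1$. The strong Markov property gives
$$\mathbb E_xL_\Delta^j\le j!\,(e\,g(n))^{j-1}\,\mathbb E_xL_\Delta,\qquad \mathbb E_xL_\Delta\le e\,g(n)\,\mathbb P_x(T\le\Delta).$$
Also $\mathbb E_mL_\Delta=\Delta$, and $nD(\Delta)\ge c\,g(n)^2\Psi(n)$ by (b). Hence
$$v_n(x)\le\frac{C\,\mathbb P_x(T\le\Delta)}{\Psi(n)},\qquad n\,\mathbb E_m|\xi_n|^j\le\frac{C_j\,\Phi(n)}{\Psi(n)^{j/2}}. \tag{12}$$
By (H), $\Psi(n)$ grows at least like a positive power of $n$, whereas $\Phi(n)=O(n)$. So the last bound tends to zero for large $j$. With (7), this verifies (10). The term $i=0$ is negligible because $\|v_n\|_\infty\to0$. Proposition 6 now gives the limit law.

The normalised mean squared error equals $\mathbb E_x\sum_{0\le i<nt_n}v_n(X_{i\Delta})$. Let $K$ be a compact neighbourhood of $o$ containing $x$.

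By (12), the terms with $X_{i\Delta}\notin K$ contribute at most $C/\Psi(n)$ times the expected number of passages from $K^c$ to $o$ by time $t$. This expectation is finite, because successive cycles $o\to K^c\to o$ have independent, identically distributed, positive durations.

By (5) and the Markov property, the sum of the remaining terms has second moment at most $2(\|v_n\|_\infty+\omega_K(t))^2$. It converges in probability to $L_t$, so its mean converges to $\mathbb E_xL_t$. $\square$

## 5. Kernel estimators: proof of Theorem 2

We drop the index $n$. Put $A_t=\int_0^tf(X_r)\,dr-L_t$ and
$$u(x)=G_1\mu(x)=\mathbb E_x\int_0^\infty e^{-t}\,dA_t.$$
Then $\mathcal E_1(u,\varphi)=\mu(\varphi)$ for $\varphi\in\mathcal D$, $\ \mathsf e=2\mathcal E_1(u)$, and
$$M^u_t=u(X_t)-u(X_0)+A_t-\int_0^tu(X_r)\,dr.$$
Take $w,\chi,\eta$ from Lemma 5 and set $\xi=(\eta+M^u_\Delta)/\tau$. By (9),
$$\Delta\sum_{0\le i<j}f(X_{i\Delta})-L_{j\Delta}=\tau\sum_{0\le i<j}\xi^{(i)}-\Big[\big(\tfrac\Delta2f+w+u\big)(X_r)\Big]_{r=0}^{r=j\Delta}+\int_0^{j\Delta}u(X_r)\,dr. \tag{13}$$

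**Step 1: estimates on $u$.** We claim that, for each neighbourhood $U$ of $o$,
$$\|u\|_\infty^2=o(\mathsf e),\qquad \Gamma_u(E)=(1+o(1))\,\mathsf e,\qquad \Gamma_u(U^c)=o(\mathsf e). \tag{14}$$
If $\mathsf e=0$, then $u=0$ and these quantities vanish.

The functional $A$ is zero until the entrance time $T_J$ of $J$. So $u(x)=\mathbb E_x[e^{-T_J}u(X_{T_J})]$. Moreover $m(u)=\mu(E)=0$. Hence $u$ cannot be strictly positive throughout $J$, or strictly negative throughout $J$. It follows that $\|u\|_\infty$ is at most the oscillation of $u$ on $J$. The reproducing property gives
$$|u(x)-u(y)|^2\le\big(G_1(x,x)+G_1(y,y)-2G_1(x,y)\big)\,\mathsf e/2.$$
Continuity of $G_1$ now proves the first estimate.

Take a compactly supported $\varphi\in\mathcal D$ with $0\le\varphi\le1_U$ and $\varphi=1$ near $o$. For large $n$ we have $\mathcal E_1(u\varphi,u)=\mu(u)=\mathsf e/2$. Also $\mathcal E(u^2)\le4\|u\|_\infty^2\mathcal E(u)=o(\mathsf e^2)$. So (8) gives
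$$\Gamma_u(\varphi)=\mathsf e-2m(u^2\varphi)-\mathcal E(u^2,\varphi)=\mathsf e-o(\mathsf e).$$
Since $\Gamma_u(E)\le\mathsf e$, the other two estimates follow.

**Step 2: estimates on $w$.** We claim that, for each compact $K$ and each neighbourhood $U$ of $o$,
$$\sup_K|w|=o(\tau),\qquad \|w1_{U^c}\|^2=o(\Delta\tau^2). \tag{15}$$

Write $\gamma(z)=1-e^{-z}+r(z)$. Then $(1+z)r(z)^2\le C\gamma(z)$. We use the version $w=\frac\Delta2(f-P_\Delta f)+w_1$, where $w_1=\frac\Delta2r(\Delta H)f\in\mathcal D$ is continuous. We have $\mathcal E_n(w_1)\le C\tau^2$, and therefore
$$|w(x)|\le\Delta\|f\|_\infty+C\tau\,G_n(x,x)^{1/2}.$$
This proves the first estimate.

The function $\gamma(z)/(1-e^{-z})$ is continuous and positive on $[0,\infty]$. Given $\varepsilon>0$, the Weierstrass theorem therefore provides a finite sum with $|\gamma(z)-\sum_jc_je^{-jz}|\le\varepsilon\gamma(z)$. Hence
$$\Big\|w-\frac\Delta2\sum_jc_jP_{j\Delta}f\Big\|^2\le\varepsilon^2\Delta\tau^2.$$
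For each fixed $j$, Jensen's inequality and (7) give
$$\Delta^2\|1_{U^c}P_{j\Delta}f\|^2\le\Delta^2\|f\|_\infty^2\,\mathbb P_m(X_0\notin U,\ X_{j\Delta}\in J)=o(\Delta\tau^2).$$
Since $\varepsilon$ is arbitrary, the second estimate follows.

**Step 3: verification of (10).** Lemma 5 and (14) give $n\mathbb E_m\xi^2\to1$.

Call a sequence of functionals $Y$ *good* if, for all $U$ and $\varepsilon$,
$$\mathbb E_m\big[Y^2;\ X_0\notin U\text{ or }|Y|>\varepsilon\tau\big]=o(\Delta\tau^2).$$
Finite sums of good sequences are good. We check each term of $\tau\xi$. Fix a compact neighbourhood $K$ of $o$ inside the interior of $U$.

- We have $|\chi|\le2\Delta\|f\|_\infty=o(\tau)$, and for large $n$, $\chi=0$ unless the path meets $K$. So $\chi$ is good by (7).
- Split $w=w1_K+w1_{K^c}$. By (15) and (7), both $w(X_0)$ and $w(X_\Delta)$ are good.
- Let $M'=\int1_K(X_{r-})\,dM^u_r$. By (14), $\mathbb E_m(M^u_\Delta-M'_\Delta)^2=\Delta\Gamma_u(K^c)=o(\Delta\tau^2)$. It remains to treat $M'_\Delta$.

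By (4), $\sup_x\mathbb E_x\langle M'\rangle_\Delta\le\omega_K(\Delta)\,\mathsf e$. The strong Markov property and (7) then give $\mathbb E_m[(M'_\Delta)^2;X_0\notin U]=o(\Delta\tau^2)$. The jumps of $M'$ are at most $2\|u\|_\infty$. So the Burkholder–Rosenthal inequality and the Markov property give
$$\mathbb E_m(M'_\Delta)^4\le C\,\mathbb E_m\big[\langle M'\rangle_\Delta^2+\|u\|_\infty^2\langle M'\rangle_\Delta\big]\le C\big(\omega_K(\Delta)\,\mathsf e+\|u\|_\infty^2\big)\,\Delta\mathsf e=o(\Delta\tau^4).$$
Thus $M^u_\Delta$ is good, and (10) holds.

**Step 4: conclusion.** Proposition 6 applies to the terms $i\ge1$ in (13). The term $\xi^{(0)}$ tends to zero in $\mathbb P_x$-probability, by the bound on $\chi$, by (15), and because $\mathbb E_x(M^u_\Delta)^2\le\omega_{\{x\}}(\Delta)\,\mathsf e$. By the hypothesis, (14) and (15), the last two terms of (13) are almost surely $o(\tau)$, uniformly on bounded time intervals. $\square$

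## 6. The stickiness: proof of Theorem 3

**The transition kernel.** Put $\theta=1/\rho$ and $r_\theta(t)=\mathbb P_o^\rho(X_t=o)$. The law of the process up to time $T$ does not depend on $\rho$. The strong Markov property gives
$$\mathbb P^\rho_x(X_t=o)=(h_x*r_\theta)(t). \tag{16}$$
By symmetry, $\mathbb P^\rho_o(X_t\in dy)=\theta\,(h_y*r_\theta)(t)\,m(dy)$ on $E\setminus\{o\}$. Hence, on that set,
$$\mathbb P^\rho_x(X_t\in dy)=\mathbb P_x(X_t\in dy,\ T>t)+\theta\,(h_x*h_y*r_\theta)(t)\,m(dy). \tag{17}$$
Taking total mass at $x=o$ gives $r_\theta+\theta\,d\kappa*r_\theta=1$.

Write $\kappa=\kappa(\Delta)$, which tends to $0$ by (1). For $t\le\Delta$ and $\theta\kappa<1$, iteration gives
$$r_\theta(t)=\sum_{j\ge0}(-\theta)^j\,(d\kappa)^{*j}([0,t]),\qquad 0\le(d\kappa)^{*j}([0,t])\le\kappa^j.$$
Let $q=q_n(\rho)=1-r_\theta(\Delta)$. Uniformly for bounded $\theta$ and $t\le\Delta$,
$$r_\theta(t)=1+O(\kappa),\quad \partial_\theta r_\theta(t)=O(\kappa),\quad q=\theta\kappa+O(\kappa^2),\quad \partial_\theta q=\kappa+O(\kappa^2). \tag{18}$$

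**The score.** Apply Proposition 6 to $\xi_n=I_n^{-1/2}\,1_{\{X_0=o\}}(q-1_{\{X_\Delta\ne o\}})$. We have $|\xi_n|\le I_n^{-1/2}\to0$ and $n\mathbb E_m\xi_n^2=n\rho q(1-q)/I_n\to1$. So $S_n\to W_{L_1}$ stably. Also $Z_nq(1-q)/I_n\to L_1$, which is the same as $Z_n/n\to\rho L_1$.

**The likelihood ratio.** Write $1/\rho_n=\theta(1+d)$, so that $d\sqrt{I_n}\to-h$. By (16)–(18), the two transition kernels are equivalent for large $n$. Their ratio $1+R(x,y)$ satisfies, uniformly for $x,y\ne o$,
$$R(o,o)=-dq+O(|d|\kappa^2),\qquad R(o,y)=d+O(|d|\kappa),$$
$$R(x,o)=O(|d|\kappa),\qquad |R(x,y)|\le C|d|\;\mathbb P^\rho_x(T\le\Delta\mid X_\Delta=y).$$
Let $R'(x,y)=d\,1_{\{x=o\}}(1_{\{y\ne o\}}-q)$. Both $R$ and $R'$ have conditional mean zero. Put $\varphi_n(x)=\mathbb E^\rho_x(R-R')^2(x,X_\Delta)$.

The estimates above give $\varphi_n(o)=O(d^2\kappa^3)$. By (16) and (18),
$$\mathbb P^\rho_x(T\le\Delta,\ X_\Delta\ne o)\le C\kappa\,\mathbb P_x(T\le\Delta).$$
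Hence $\varphi_n(x)\le Cd^2\kappa\,\mathbb P_x(T\le\Delta)$ for $x\ne o$. It follows that
$$n\,m(\varphi_n)=O(nd^2\kappa^2)=O(\kappa)\to0.$$

Now sum along the observed transitions. The first one contributes $O(|d|)$. By (6) and Lenglart's inequality, $\sum(R-R')\to0$ and $\sum(R-R')^2\to0$ in probability. Moreover $\sum R'=-d\sqrt{I_n}\,S_n$. Since $Y_n/I_n\to L_1$,
$$\sum R'^2=d^2\big((1-q)^2Y_n+q^2(Z_n-Y_n)\big)\to h^2L_1.$$
Finally, $\sup|R|=O(|d|)\to0$. Expanding $\sum\log(1+R)$ to second order gives the stated expansion.

**The estimator.** For $0\le\theta\le1/(4\kappa)$, the series for $r_\theta$ gives
$$\partial_\theta q\ge\kappa\Big(1-\sum_{j\ge2}j\,4^{1-j}\Big)=\frac{2\kappa}9.$$
On $\{L_1>0\}$ we have $Y_n/Z_n-q=-\sqrt{I_n}\,S_n/Z_n=o_{\mathbb P}(\kappa)$. So, with probability tending to one, there is a unique solution $\widehat\theta=1/\widehat\rho_n$ in this range, and it is consistent. By (18),
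$$\frac{\widehat\theta-\theta}\theta=-(1+o_{\mathbb P}(1))\frac{\sqrt{I_n}\,S_n}{\theta\kappa Z_n}=-(1+o_{\mathbb P}(1))\frac{S_n}{\sqrt{I_n}\,L_1}.\qquad\square$$

## 7. Sticky Itô diffusions: proof of Corollary 4

The process is the diffusion with
$$s'(x)=2\exp\Big(-\int_0^x\frac{2b}{\sigma^2}\Big),\qquad m(dx)=\frac{2\,dx}{\sigma^2s'}+\rho\,\delta_0,\qquad \mathcal E(\varphi)=\int\frac{\varphi'^2}{s'}\,dx$$
(see [A, §4]). With this normalisation, the local time of Section 2 is the semimartingale local time. The density of the continuous part of $m$ is $\sigma_0^{-2}+O(|x|)$ near $0$.

We first show that
$$\kappa(t)=\sigma_0^{-1}\sqrt{8t/\pi}+O(t),\qquad \Phi(\lambda)=\rho\lambda+\sigma_0^{-1}\sqrt{2\lambda}+O(1). \tag{19}$$
By (7), starting points outside a fixed neighbourhood of $0$ contribute $O(t)$ to $\kappa(t)$. Near $0$, use the coordinate $y=\int_0^x1/\sigma$. Until time $T$, the process then has unit volatility and locally bounded drift, and $m$ has density $\sigma_0^{-1}+O(|y|)$. Up to an error $O(e^{-c/t})$, the probability $\mathbb P_x(T\le t)$ lies between the two values $\mathbb P(\max_{r\le t}B_r\ge|y|\pm Ct)$. Integrating in $y$ gives the first formula, and (1) gives the second.

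**(a)** By (19), Theorem 1 applies with $\alpha=1/2$. This gives the lower bound.

For the limit law, apply Theorem 2 to $f=\rho^{-1}1_{\{0\}}$. Here $\mu_n=0$, and $f$ has spectral measure $\nu$, of total mass $1/\rho$. So $\tau_n^2=\Delta\int\gamma(s/n)\,\nu(ds)$. By (19), for each $y>0$,
$$\sqrt n\int\frac{s\,\nu(ds)}{ny+s}=\sqrt n\Big(\frac1\rho-\frac{ny}{\Phi(ny)}\Big)\to\frac{\sqrt2}{\sigma_0\rho^2\sqrt y}=\frac{\sqrt2}{\pi\sigma_0\rho^2}\int_0^\infty\frac z{y+z}\,z^{-3/2}\,dz.$$
The functions $(1+z)/(y+z)$, $y>0$, span a dense subspace of $C[0,\infty]$, and $(1+z)\gamma(z)/z$ belongs to $C[0,\infty]$. So we may replace $z/(y+z)$ by $\gamma(z)$ in this limit. Using $\gamma(z)=\sum_{j\ge1}4z/(z^2+4\pi^2j^2)$,
$$n^{3/2}\tau_n^2\to\frac{\sqrt2}{\pi\sigma_0\rho^2}\int_0^\infty\gamma(z)\,z^{-3/2}\,dz=\frac{\sqrt2\,\zeta(3/2)}{\pi^{3/2}\sigma_0\rho^2}.$$
In particular $\Delta\|f\|_\infty=o(\tau_n)$. Multiplying the conclusion of Theorem 2 by $\rho$ proves (a).

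**(b)** Let $f_n(x)=c_n\sigma_0^2a_nk(a_nx)$, where $c_n=1+O(1/a_n)$ is chosen so that $m(f_n)=1$.

Put $F_n(x)=\mu_n((x,\infty))$. Then $F_n(x)=\bar k(a_nx)+O(1/a_n)$, and $F_n$ vanishes outside an interval of length $O(1/a_n)$. We have
$$\frac{\mathsf e_n}2=\sup_{\varphi\in\mathcal D}\Big\{2\int F_n\varphi'\,dx-\mathcal E_1(\varphi)\Big\}\le\int F_n^2s'\,dx.$$
The function $\varphi=\int_0^\cdot F_ns'$ is $O(1/a_n)$. After multiplication by a fixed cutoff, it attains this bound up to $O(a_n^{-2})$. Thus $\mathsf e_n\sim4a_n^{-1}\int\bar k^2$.

Next, $\Delta\|f_n\|^2\sim\sigma_0^2a_nn^{-1}\int k^2$. The one-dimensional Sobolev inequality gives $G_n(x,x)=O(n^{-1/2})$ near $0$. Since $0\le1-\gamma(z)\le C/(1+z)$,
$$0\le\Delta\|f_n\|^2-\Delta\langle f_n,\gamma(\Delta H)f_n\rangle\le C\langle f_n,G_nf_n\rangle=O(n^{-1/2}).$$
These estimates give $\tau_n^2\asymp a_n^{-1}+a_n/n$, together with the first and third equivalents.

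Now let $a_n=\sqrt n$ and $y>0$. Substitute $\varphi(x)=n^{-1/2}\psi(\sqrt n\,x)$ in the formula $\langle f_n,G_{ny}f_n\rangle=\sup_\varphi\{2\langle f_n,\varphi\rangle-\mathcal E_{ny}(\varphi)\}$, and multiply by $\sqrt n$. The coefficients converge locally uniformly. The atom contributes the penalty $\sqrt n\,y\rho\,\psi(0)^2$, which forces $\psi(0)=0$ in the limit. Compactly supported test functions give the lower bound, and weak compactness in $H^1_{\rm loc}$ gives the upper bound, in
$$\sqrt n\,\langle f_n,G_{ny}f_n\rangle\to\sup_{\psi(0)=0}\int\Big(2k\psi-\frac{\psi'^2}2-\frac{y\psi^2}{\sigma_0^2}\Big)dx=\sigma_0^2\int k\,(y+H_0)^{-1}k.$$
The left side is the Stieltjes transform of the spectral measure of $n^{-1/4}f_n$ for the operator $\Delta H$. The total masses also converge, so these measures converge weakly. Integrating $\gamma$ against them gives the second equivalent.

In every regime, both $\Delta\|f_n\|_\infty=O(a_n/n)$ and $c_n-1$ are $o(\tau_n)$. Theorem 2 now proves (b).

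**(c)** By (19), $I_n\sim\sigma_0^{-1}\sqrt{8n/\pi}$. By (18) and (19), $\widetilde\rho_n/\widehat\rho_n=1+O_{\mathbb P}(n^{-1/2})$ on $\{L_1>0\}$. So Theorem 3 gives the limit law and efficiency.

For sticky Brownian motion, the estimator of [AM2] is $4\sqrt{2/(\pi n)}\,C_2/C_1$. Here $C_2$ counts the steps with $X_{i\Delta}X_{(i+1)\Delta}\le0$, and $C_1$ counts those among them whose endpoints are not both zero.

A strict sign change from $x$ has probability at most $C\kappa(\Delta)\,\mathbb P_x(T\le\Delta)1_{\{x\ne0\}}$. Since $n\kappa(\Delta)^2=O(1)$, (5) shows that the number of strict sign changes is $O_{\mathbb P}(1)$. Entrances to $0$ and exits from $0$ alternate. Hence $C_1=2Y_n+O_{\mathbb P}(1)$ and $C_2=Z_n+O_{\mathbb P}(\sqrt n)$. On $\{L_1>0\}$, the estimator therefore equals $\widetilde\rho_n\,(1+O_{\mathbb P}(n^{-1/2}))$. $\square$
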